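# Explicit strong blocking sets of size (2 + o(1))qk over all finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Bishnoi, Das and Neri constructed strong blocking sets of size $cqk$ in $\mathrm{PG}(k-1,q)$ for infinitely many $k$, with $c$ about 20 for large $q$. We give a deterministic polynomial-time construction of size $(2+O(1/\log q))qk$ for every prime power $q$ and every $k$. The leading constant 2 is that of the best known non-constructive bound. The main case is that of prime fields, where we show that a suitable class field tower can be computed in deterministic polynomial time. For each fixed $q$ we also obtain size less than $4(q+1)k$ for all large $k$. For $q\ge4$ we obtain size $(3+\frac3{q-2}+o(1))(q+1)k$ for infinitely many $k$.

## 1. Introduction

A set $B\subseteq \mathrm{PG}(k-1,q)$ is a *strong $s$-blocking set* if it meets every subspace of codimension $s$ in a spanning set of that subspace. For $s=1$ it is a *strong blocking set*. Strong blocking sets of size $n$ correspond to minimal linear $[n,k]_q$ codes (see [1]).

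Let $B_q(k,s)$ be the least size of a strong $s$-blocking set. It is known that
$$(q+1)(k-1)\le B_q(k,1)\le \frac{2(q+1)k}{\log_q\frac{q^4}{q^3-q+1}}. \tag{1}$$
The lower bound is from [5]. The upper bound is probabilistic [4, 6], and its denominator exceeds 1 and tends to 1 as $q\to\infty$. For general $s$ the probabilistic bound is $O(sq^sk)$, with leading constant $s+1$ for large $q$ [6].

We call a construction *explicit* if it runs in deterministic polynomial time.

### Previous explicit constructions

* Alon, Bishnoi, Das and Neri [1] obtained size $c(q+1)k$ for infinitely many $k$. As $q\to\infty$, their $c$ tends to about 19.63 for squares and 21.92 for non-squares.
* Bishnoi and Kakatelis [7] lowered $c$ for every $q\ge7$, for example from 46.32 to 44.61 at $q=7$. The gain vanishes as $q\to\infty$.
* Chen [9] obtained size about $2(q^2-1)k$, which is better for small $q$.
* Bishnoi and Tomon [8] obtained size $O_s(q^sk)$ for all $s$.
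* Guo, Raj, Shangguan and Zhang [15] used function fields. For $q\ge\mathrm{poly}(s)$ and infinitely many $k$, they obtained size $O(sq^sk)$ for non-prime $q$ and $(2s)^{O(\log s)}q^sk$ for prime $q$.
* Cohen, Doron and Goldgraber [11] obtained size $O(s^5q^{s+8}k)$ for $q>s+1$. For large square $q$, their subspace designs give strong blocking sets made of about $12k$ lines.

The last two papers do not optimise constants. For large non-prime $q$, function field arguments of their kind can be tuned to give the constant $2+o(1)$ along a sequence of dimensions, and we do not claim that special case as new. Over prime fields both papers descend from an extension field, which loses a factor that does not tend to 1.

### New results

**Main Theorem.** *There are an absolute constant $C$ and a deterministic algorithm which, given any prime power $q$ and any $k\ge2$, outputs in time polynomial in $q$ and $k$ a strong blocking set in $\mathrm{PG}(k-1,q)$ of size at most*
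$$\Big(2+\frac{C}{\log q}\Big)qk .$$

We prove three more precise statements.

**Theorem 1.** *Let $k>s\ge1$ and let $q\ge 2^{64s}$ be a prime power. In deterministic time polynomial in $q$ and $k$, one can construct at most*
$$\Big(1+\frac{66s}{\log_2 q}\Big)(s+1)k$$
*projective $s$-spaces whose union is a strong $s$-blocking set in $\mathrm{PG}(k-1,q)$.*

Thus we match the probabilistic leading constant for every $s$. The numbers 64 and 66 are not optimised. For moderate $q$ the next two theorems give better bounds.

**Theorem 2.** *Fix a prime power $q\ge4$. For an infinite sequence of $k$ there is an explicit strong blocking set in $\mathrm{PG}(k-1,q)$ that is a union of at most $(3+\frac{3}{q-2}+o(1))k$ lines. If $q\ge16$ is a square, then $(2+\frac{2}{\sqrt q-2}+o(1))k$ lines suffice.*

**Theorem 3.** *Fix any prime power $q$, any $s\geq 1$ and $\varepsilon>0$. Put $\beta=\liminf_{k}B_q(k,s)/k$. For all large $k$, one can construct in deterministic time polynomial in $k$ a strong $s$-blocking set of size at most $(s+1+\varepsilon)\beta k$.*

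For $s=1$, Theorem 3 is within a factor $2+\varepsilon$ of the asymptotic optimum, and by (1) it gives size less than $4(q+1)k$. For general $s$ it gives size $O(s^2q^sk)$ over every field. Its running time includes a brute-force search depending on $q,s,\varepsilon$, which [11, 15] do not need.

The Main Theorem follows from Theorem 1 when $q\ge2^{64}$. For the finitely many other $q$, use Theorem 3, and take the whole space for the finitely many $k$ it does not cover.

The table compares the constants $c$ in the size $(c+o(1))(q+1)k$. We claim no improvement for $q=2,3$ when $s=1$.

| $q$ | 4 | 5 | 7 | 8 | 9 | 11 | 16 | 49 | prime, $\to\infty$ |
|---|---|---|---|---|---|---|---|---|---|
| [1] | 59 | 54 | 47 | 42 | 39 | 35 | 30 | 25 | 21.92 |
| [9], approximately | 6 | 8 | 12 | 14 | 16 | 20 | 30 | 96 | $\infty$ |
| this paper | 3.87 | 3.93 | 3.6 | 3.5 | 3.43 | 3.34 | 3 | 2.4 | 2 |

### Method and credit

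Section 2 shows that *any* formula for multiplication in $\mathbb F_{q^k}$ with $n$ bilinear products gives a strong blocking set made of at most $n$ lines. The proof uses the Moore determinant, which appears in a closely related way in the Parvaresh–Vardy construction of [11].

Section 3 obtains short formulas by Chudnovsky–Chudnovsky interpolation [10], with divisors chosen by Randriambololona's method [18]. The constants in Theorem 2 are those known for bilinear complexity [18, 23].

Over prime fields, the constant 2 requires curves with many more rational points than their genus. Serre's class field towers [21] have this property, but they are usually regarded as non-explicit. Section 4 makes such a tower explicit, and builds into it the place of degree $k$ that interpolation needs.

Theorem 3 combines the subspace designs of Goyal, Guruswami and Hsieh [14] with optimal blocking sets of constant size.

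Throughout, $r=s+1$.

## 2. From multiplication formulas to blocking sets

Let $V$ be a $k$-dimensional space over $\mathbb F_q$. We view projective points as nonzero linear forms on $V$, up to scalars. The subspaces of codimension $s$ are the annihilators $U^\perp$ with $U\le V$ and $\dim U=s$. The hyperplanes of $U^\perp$ are the $W^\perp$ with $W\supset U$ and $\dim W=r$. So $B$ is a strong $s$-blocking set if and only if the following holds.

$(*)$ For all $U\subset W\le V$ of dimensions $s$ and $r$, some form in $B$ vanishes on $U$ but not on $W$.

Call a family of linear maps $\pi_j:V\to\mathbb F_q^m$ *$r$-separating* if, for every $r$-dimensional $W\le V$, some $\pi_j$ is injective on $W$.

**Lemma 4.** *If $\pi_1,\dots,\pi_n$ is $r$-separating and $B_0$ is a strong $s$-blocking set of forms on $\mathbb F_q^m$, then the nonzero forms $\lambda\circ\pi_j$, for $\lambda\in B_0$ and $1\le j\le n$, are a strong $s$-blocking set.*

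*Proof.* Given $U\subset W$, choose $\pi_j$ injective on $W$. Apply $(*)$ for $B_0$ to $\pi_j(U)\subset\pi_j(W)$. ∎

For $m=r$ we take $B_0$ to be all nonzero forms and discard the maps of rank less than $r$. The result is a union of at most $n$ projective $s$-spaces. For $s=1$ this is the avoidance criterion of Fancsali and Sziklai (see [1]).

An *$r$-fold multiplication formula of length $n$* for $\mathbb F_{q^k}$ over $\mathbb F_q$ is an identity
$$z_1z_2\cdots z_r=\sum_{j=1}^n a_{1j}(z_1)\cdots a_{rj}(z_r)\,c_j\qquad(z_1,\dots,z_r\in\mathbb F_{q^k}), \tag{2}$$
where $c_j\in\mathbb F_{q^k}$ and the $a_{ij}:\mathbb F_{q^k}\to\mathbb F_q$ are $\mathbb F_q$-linear.

**Proposition 5.** *Given (2), the maps*
$$\pi_j(z)=\big(a_{1j}(z),\,a_{2j}(z^q),\,\dots,\,a_{rj}(z^{q^{r-1}})\big)$$
*on $V=\mathbb F_{q^k}$ are $r$-separating. Hence they give at most $n$ projective $s$-spaces whose union is a strong $s$-blocking set.*

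*Proof.* Let $w_1,\dots,w_r$ be linearly independent over $\mathbb F_q$. Their Moore determinant $\det(w_l^{q^{i-1}})_{i,l}$ is nonzero. Otherwise a nonzero polynomial $\sum_{i=1}^r\alpha_iX^{q^{i-1}}$ would vanish on their span, which has $q^r$ elements.

Expand the determinant and apply (2) to each term. This gives
$$\det\big(w_l^{q^{i-1}}\big)_{i,l}=\sum_{j=1}^n\det\big(\pi_j(w_1),\dots,\pi_j(w_r)\big)\,c_j .$$
So some determinant on the right is nonzero. ∎

In particular $B_q(k,1)\le(q+1)\mu_q(k)$, where $\mu_q(k)$ is the bilinear complexity of multiplication in $\mathbb F_{q^k}$.

## 3. Formulas from function fields

We use the standard theory of function fields [19, 24]. For a function field $E$ with constant field $\mathbb F_q$, write $g$ for its genus, $L(A)$ for the Riemann–Roch space of a divisor $A$, and $J$ for the group of divisor classes of degree zero.

### 3.1 Algorithmic tools

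A *model* of $E$ is a presentation $E=\mathbb F_q(x,y)$, with $E/\mathbb F_q(x)$ separable, together with the irreducible polynomial relating $x$ and $y$. Here "polynomial time" means deterministic time polynomial in $q$, in the degree of the model, and in $\sum|n_P|\deg P$ for each divisor $\sum n_PP$ involved. We use three known facts.

**(A1)** In polynomial time one can compute the genus, the places above a given place of $\mathbb F_q(x)$, valuations, local parameters, residue maps and bases of Riemann–Roch spaces [16, 12]. Given a rational place $P_0$, one can therefore add and test equality in $J$, representing classes as $A-gP_0$ with $A\ge0$. These algorithms factor polynomials over finite fields. Berlekamp's algorithm does this deterministically, since we allow time polynomial in the characteristic.

**(A2)** An irreducible polynomial of degree $k$ over $\mathbb F_q$ can be found in deterministic time polynomial in $q$ and $k$ [22].

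**(A3)** The order $|J|$ can be computed in polynomial time, by Lauder and Wan [17]. Their algorithm gives the zeta function of the affine plane model. This differs from the zeta function of $E$ only by Euler factors above infinity and above the zeros of the discriminant and leading coefficient, and these factors can be listed.

We shall pass through logarithmically many successive extensions, so we must keep the models small. Suppose $[E:\mathbb F_q(x)]$ is a prime power and $P_0$ is a rational place. Choose $m\in\{2g+1,2g+2\}$ coprime to $[E:\mathbb F_q(x)]$, and choose $y\in L(mP_0)\setminus L((m-1)P_0)$. Then $[E:\mathbb F_q(y)]=m$, so $E=\mathbb F_q(x,y)$ by coprimality. This model has degree $m$ in $x$ and degree $[E:\mathbb F_q(x)]$ in $y$, and it is found by linear algebra. We pass to such a *reduced model* after each extension.

### 3.2 Interpolation

**Lemma 6** (cf. [18]). *If $L(A)=0$ and $\deg A\le g-2$, then $L(A+P)\ne0$ for at most $g$ rational places $P$.*

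*Proof.* Suppose $0\ne f_j\in L(A+P_j)$ for distinct rational places $P_1,\dots,P_{g+1}$. At $P_j$, the function $f_j$ has smaller valuation than all the others. So the $f_j$ are independent and $\dim L(A+\sum P_j)\ge g+1$. But this divisor has degree at most $2g-1$. Enlarging it to degree $2g-1$ and applying Riemann–Roch bounds the dimension by $g$. ∎

**Proposition 7.** *Let $k\ge2$ and $n=rk+s(g-1)$. Given $E$, a place $Q$ of degree $k$, and at least $\max(n,2g+1)$ rational places, one can compute in polynomial time an $r$-fold multiplication formula of length $n$ for $\mathbb F_{q^k}$.*

*Proof.* Let $G=P_1+\dots+P_n$ be a sum of distinct rational places. We first find divisors $D,D'$ of degree $k+g-1$, supported on rational places, with
$$L(D-Q)=L(D'-Q)=L(sD+D'-G)=0. \tag{3}$$

Start with $D=(k-1)P_1$, so that $\deg(D-Q)=-1$. By Lemma 6 we can add $g$ rational places to $D$, one at a time, keeping $L(D-Q)=0$.

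Next start with $D'=(k-1)P_1$. Both $D'-Q$ and $sD+D'-G$ have degree $-1$. Add $g$ rational places to $D'$, one at a time, keeping both spaces zero. At each step Lemma 6 excludes at most $2g$ places, so a choice exists, and (A1) finds it. This gives (3).

By (3) and Riemann's inequality, evaluation at $Q$ maps each of $L(D)$ and $L(D')$ bijectively onto the residue field $\mathbb F_{q^k}$. Lift $z_1,\dots,z_s$ to $f_1,\dots,f_s\in L(D)$, and lift $z_r$ to $f_r\in L(D')$. These lifts are linear.

Let $t_j$ be a local parameter at $P_j$. For $f\in L(A)$ put $e_j^A(f)=(t_j^{v_{P_j}(A)}f)(P_j)$. By (3), the map $(e_j^{sD+D'})_{j\le n}$ is injective on $L(sD+D')$. So there are $c_j\in\mathbb F_{q^k}$ with $f(Q)=\sum_j e_j^{sD+D'}(f)\,c_j$ for all $f$ in that space. Taking $f=f_1\cdots f_r$ gives
$$z_1\cdots z_r=\sum_{j=1}^n e_j^D(f_1)\cdots e_j^D(f_s)\,e_j^{D'}(f_r)\,c_j .\qquad∎$$

## 4. A class field tower in polynomial time

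### 4.1 One step of the tower

**Proposition 8.** *Let $E$ have genus $g\ge2$, and let $S$ be a finite set of places containing a rational place $P_0$. If $E$ has an unramified quadratic extension in which every place of $S$ splits, then one can be found in polynomial time.*

*Proof for even $q$.* Write $\wp(w)=w^2+w$ and $A=2gP_0$. A separable quadratic extension has the form $E(z)$ with $\wp(z)=u$ and $u\notin\wp(E)$.

Suppose it is unramified. For each place $P$ there is $w_P\in E$ such that $u+\wp(w_P)$ is regular at $P$, and we may take almost all $w_P$ to be zero. Since $A$ is non-special, there is $w\in E$ with $v_P(w-w_P)\ge-v_P(A)$ for all $P$. Then $u+\wp(w)\in L(2A)$. So it suffices to consider $u\in L(2A)$.

For such $u$ the extension is unramified outside $P_0$. A place $P\in S\setminus\{P_0\}$ splits if and only if $u(P)$ has absolute trace zero. Let $\tau$ be a local parameter at $P_0$. By Hensel's lemma, $P_0$ splits if and only if the Laurent expansion of $u$ lies in
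$$\wp\Big(\sum_{j=0}^{2g}\mathbb F_q\tau^{-j}\Big)+\tau\,\mathbb F_q[[\tau]].$$
All these conditions are $\mathbb F_2$-linear in $u$. Also $L(2A)\cap\wp(E)=\wp(L(A))$. Linear algebra over $\mathbb F_2$ therefore finds a solution $u\notin\wp(E)$ whenever one exists.

*Proof for odd $q$.* We compute the 2-torsion subgroup $J[2]$.

*Step 1: generators of $J$.* Let $e\ge1$ be least with $q^e\ge16g^2$, and let $\mathcal P$ be the set of places whose degree divides $e$. Since $q^e\le16g^2q$, we can list $\mathcal P$. We claim that the classes of $P-(\deg P)P_0$, for $P\in\mathcal P$, generate $J$.

If not, some nontrivial character $\chi$ of $J$ is trivial on all of them. Extend $\chi$ to all divisor classes by $\chi(P_0)=1$. By Weil's theorem, its $L$-function is a polynomial of degree $2g-2$ whose reciprocal roots have modulus $\sqrt q$ [19, Ch. 9]. Hence
$$\sum_{P\in\mathcal P}\deg P=\sum_{P\in\mathcal P}(\deg P)\,\chi(P)^{e/\deg P}\le(2g-2)q^{e/2}.$$
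The left side counts the points of the curve over $\mathbb F_{q^e}$. It is at least $q^e+1-2gq^{e/2}>2gq^{e/2}$, a contradiction.

*Step 2: coordinates on $J[2]$.* The unramified quadratic extensions of $E$ are the $E(\sqrt u)$, where $u$ is a non-square with all valuations even. For $u$ with all valuations even, let $\chi_P(u)=\pm1$ be the quadratic character of the residue of $ut_P^{-v_P(u)}$ at $P$, where $t_P$ is a local parameter. This is multiplicative in $u$, and $P$ splits in $E(\sqrt u)$ exactly when $\chi_P(u)=1$.

Let $\mathcal U\le E^*/E^{*2}$ consist of the classes with all valuations even and $\chi_{P_0}(u)=1$. Then
$$\mathcal U\to J[2],\qquad u\mapsto[\tfrac12\operatorname{div}u]$$
is an isomorphism. Indeed, a class $[A]\in J[2]$ determines a function $u$ with $\operatorname{div}u=2A$ up to squares and constants, and the condition at $P_0$ fixes the constant up to squares. The inverse map takes one Riemann–Roch computation.

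The homomorphism $u\mapsto(\chi_P(u))_{P\in\mathcal P}$ is injective on $\mathcal U$. To see this, let $u\ne1$. The Artin map of $E(\sqrt u)/E$ is a nontrivial character of the divisor class group, with value $\chi_P(u)$ at $P$. By Step 1, $\mathcal P$ generates that group.

We thus have a computable embedding $J[2]\hookrightarrow\{\pm1\}^{\mathcal P}$. In particular, we can find linear relations between given elements of $J[2]$.

*Step 3: a basis of $J[2]$.* Compute $|J|$ by (A3). It has $O(g\log q)$ bits. Multiply the generators from Step 1 by the odd part of $|J|$, using repeated doubling. This gives generators $\gamma_j$ of the Sylow 2-subgroup $J_2$. Discard those that are zero, and compute the order $2^{e_j}$ of each remaining $\gamma_j$.

Suppose the elements $2^{e_j-1}\gamma_j\in J[2]$ are dependent. By Step 2 we find a nonempty set $I$ with $\sum_{j\in I}2^{e_j-1}\gamma_j=0$. Choose $i\in I$ with $e_i$ least, and replace $\gamma_i$ by
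$$\sum_{j\in I}2^{e_j-e_i}\gamma_j,$$
discarding it if it is zero. The new list still generates $J_2$, and the new element has order dividing $2^{e_i-1}$. So $\sum e_j$ decreases, and the process stops after polynomially many rounds.

At the end the $2^{e_j-1}\gamma_j$ are independent. The surjection $\bigoplus_j\langle\gamma_j\rangle\to J_2$ is then injective on 2-torsion, so it is an isomorphism. Hence these elements form a basis of $J[2]$.

*Step 4.* We now have a basis of $\mathcal U$. The conditions $\chi_P(u)=1$ for $P\in S$ are linear over $\mathbb F_2$, and any nontrivial solution $u$ gives the required extension. ∎

### 4.2 The base of the tower

We use the Golod–Shafarevich criterion for function fields.

**Fact 9** (Serre [21], Schoof [20]). *Let $F$ be a global function field and $S$ a nonempty finite set of places. Suppose $F$ has an unramified Galois extension with group $(\mathbb Z/2)^\rho$ in which $S$ splits completely, where $\rho\ge2+2\sqrt{|S|+1}$. Then the maximal unramified pro-2 extension of $F$ in which $S$ splits completely is infinite.*

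The usual hypothesis is $d_2\mathrm{Cl}_S\ge2+2\sqrt{d_2\mathcal O_S^*+1}$, where $d_2$ denotes the 2-rank. Ours implies it, because $d_2\mathrm{Cl}_S\ge\rho$ and $d_2\mathcal O_S^*\le|S|$.

Let $q,k,s$ be as in Theorem 1, and put
$$d=\lfloor\tfrac12\log_2q\rfloor\ge32s,\qquad t=\lceil d^2/16\rceil,\qquad R=\mathbb F_q(x).$$
By (A2), find a place $Q_0$ of $R$ of degree $k$.

**Proposition 10.** *There is a tower $R\subset F_0\subset F_1\subset\cdots$ of quadratic extensions, with constant field $\mathbb F_q$, such that $F_i$ has genus $g_i<2^id$, at least $2^{i+1}t$ rational places, and a place of degree $k$. A model of $F_i$ and these places can be computed in time polynomial in $q$, $k$ and $2^i$.*

*Proof.* Choose distinct $a_1,b_1,\dots,a_d,b_d\in\mathbb F_q$. Define $K_j=R(y_j)$ by
$$y_j^2=c_j(x-a_j)(x-b_j)\quad(q\text{ odd}),\qquad y_j^2+y_j=c_j+\frac1{x-a_j}\quad(q\text{ even}),$$
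with constants $c_j$ to be chosen, nonzero when $q$ is odd. The ramified places of $K_j/R$ are $a_j,b_j$ in the first case and $a_j$ in the second.

Start with all $c_j=1$. Each of the other $q-2d$ elements of $\mathbb F_q$ is split or inert in each $K_j$. Some one of the $2^d$ patterns occurs at least $(q-2d)/2^d\ge t$ times. Changing the quadratic character of $c_j$ (for even $q$, its absolute trace) exchanges split and inert in $K_j$. So we can find constants $c_j$ and a set $\Sigma$ of $t$ rational places of $R$ that split in every $K_j$.

Since $k\ge2$, the place $Q_0$ is unramified in every $K_j$. Delete at most one index to obtain $I\subseteq\{1,\dots,d\}$ such that $Q_0$ is inert in an even number of the $K_j$ with $j\in I$. Let $M$ be the compositum of these fields. Their sets of ramified places are nonempty and disjoint. Hence $\mathrm{Gal}(M/R)=\mathbb F_2^I$, and each nontrivial inertia group is generated by a unit vector.

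Let $F_0$ be the fixed field of the even-weight subgroup $H$. It is generated over $R$ by $\prod_{j\in I}y_j$ for odd $q$, and by $\sum_{j\in I}y_j$ for even $q$. By the Hurwitz formula its genus is $|I|-1$. Since $H$ contains no unit vector, $M/F_0$ is unramified.

The Frobenius element $\sigma$ of $Q_0$ lies in $H$, so $Q_0$ splits in $F_0$. Let $S$ be the set of the $2t+2$ places of $F_0$ above $\Sigma\cup\{Q_0\}$. The fixed field of $\sigma$ is an unramified elementary abelian extension of $F_0$, of rank at least $|I|-2\ge d-3$, in which $S$ splits completely. As $d\ge32$,
$$4(|S|+1)\le d^2/2+20\le(d-5)^2 .$$
By Fact 9, the maximal unramified pro-2 extension $\mathcal H$ of $F_0$ in which $S$ splits completely is infinite.

Suppose $F_i\subset\mathcal H$ has been constructed. Then $\mathrm{Gal}(\mathcal H/F_i)$ is a nontrivial pro-2 group. So $F_i$ has an unramified quadratic extension in which all places above $S$ split. Let $F_{i+1}$ be any such extension, found by Proposition 8. Its Galois closure over $F_0$ is a 2-extension, since $F_{i+1}$ is reached by quadratic steps. That closure is a compositum of conjugates of $F_{i+1}$, so it is unramified and split at $S$. Thus $F_{i+1}\subset\mathcal H$, and the process never gets stuck.

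All places of $\Sigma\cup\{Q_0\}$ split completely in $F_i/R$, which has degree $2^{i+1}$. This gives the required places and shows that the constant field is $\mathbb F_q$. The Hurwitz formula gives $g_i=2^i(|I|-2)+1<2^id$.

The input to step $i$ is a reduced model of $F_i$ and the places above $\Sigma\cup\{Q_0\}$. These places are recomputed from the model and have total degree $2^{i+1}(t+k)$. So each step takes time polynomial in $q$, $k$ and $2^i$. ∎

### 4.3 Proof of Theorem 1

If $rk\le t$, apply Proposition 7 to $R$ and $Q_0$. This gives a formula of length $rk-s$.

Otherwise let $i\ge1$ be least with $2^it\ge rk$. Then $2^i<2rk/t$, so
$$sg_i<\frac{2sd}{t}\,rk\le\frac{32s}{d}\,rk\le rk .$$
Hence $n=rk+s(g_i-1)\le2rk\le2^{i+1}t$. Also $2g_i<2^{i+1}d\le2^{i+1}t$. So Proposition 7 applies to $F_i$. Since $\log_2q<2(d+1)\le33d/16$, the resulting formula has length
$$n\le\Big(1+\frac{32s}{d}\Big)rk\le\Big(1+\frac{66s}{\log_2q}\Big)rk .$$
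As $2^i\le2k^2$, the running time is polynomial in $q$ and $k$. Proposition 5 finishes the proof. ∎

## 5. Proof of Theorem 2

Fix a prime power $\ell=p^a\ge4$, and let $\Omega=\{\omega\in\mathbb F_{\ell^2}:\omega^\ell+\omega=0\}$. The Garcia–Stichtenoth tower is defined by $T_0=\mathbb F_{\ell^2}(x_0)$ and
$$T_{h+1}=T_h(x_{h+1}),\qquad x_{h+1}^\ell+x_{h+1}=\frac{x_h^{\ell+1}}{x_h^\ell+x_h}.$$
By [13], each step is Galois with group $\Omega\cong(\mathbb Z/p)^a$, and $T_h$ has genus less than $\ell^{h+1}$. Moreover, the $\ell^2-\ell$ places $x_0=\alpha$ with $\alpha\in\mathbb F_{\ell^2}\setminus\Omega$ split completely.

Refine the tower into Galois steps $E_0\subset E_1\subset\cdots$ of degree $p$, with $E_{ah}=T_h$. By the Hurwitz formula, the genus $g_i$ of $E_i$ and its number $N_i$ of rational places satisfy
$$g_i\le\ell p^i,\qquad N_i\ge\ell(\ell-1)p^i. \tag{4}$$
Reduced models are computed as in §3.1, carrying along the function $x_h$, which has degree $\ell^h$ on $T_h$.

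We must find a place of the right degree deterministically. Take any place $Q_0$ of $E_0$ of degree greater than 1, and choose $Q_{i+1}$ above $Q_i$ for each $i$. Each step either multiplies the degree by $p$, in which case we call it *inert*, or preserves it.

**Claim.** *The $2a$ steps from $T_h$ to $T_{h+2}$ are not all inert.*

*Proof.* If $a\ge2$, then $\mathrm{Gal}(T_{h+1}/T_h)$ is not cyclic, so no place is inert in $T_{h+1}/T_h$.

Let $a=1$, so that $\ell=p\ge5$. Write $\xi_h$ for the value of $x_h$ at the chosen places. By induction from the defining equation, every $\xi_h$ is finite and outside $\Omega$.

Suppose the step $T_{h+1}/T_h$ is inert, with residue fields $\kappa\subset\kappa'$. Put $\xi=\xi_{h+1}$ and $c=\xi^p+\xi\in\kappa^*$. By Kummer's theorem, $\xi$ generates $\kappa'$ over $\kappa$, and its conjugates are $\xi+\omega$ for $\omega\in\Omega$. The next equation reduces to $Y^p+Y=c'$, where $c'=\xi^{p+1}/c$. We have
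$$\mathrm{Tr}_{\kappa'/\kappa}(c')=\frac1c\sum_{\omega\in\Omega}(\xi^p-\omega)(\xi+\omega)=0,$$
because $\Omega=\mathbb F_p\omega_0$ for some $\omega_0$, and $p\ge5$ gives $\sum\omega=\sum\omega^2=0$.

The substitution $Y=\omega_0Z$ turns the equation into $Z^p-Z=-c'/\omega_0$. The right side has absolute trace zero, so the equation has $p$ roots in $\kappa'$. Hence the next step splits. ∎

Now let $m\ge1$, and use (A2) to choose $Q_0$ of degree $e=\lfloor\ell(\ell-2)p^m/2\rfloor$. Stop immediately after the $m$-th non-inert step. By the Claim this happens at some level $i\le2am$. The place $Q_i$ has degree
$$K=ep^{i-m}\le\ell(\ell-2)p^i/2 .$$
By (4), $N_i\ge\max(2K+g_i-1,\,2g_i+1)$. Proposition 7 with $r=2$ gives a formula for $\mathbb F_{\ell^{2K}}$ over $\mathbb F_{\ell^2}$ of length
$$n=2K+g_i-1\le\Big(2+\frac{\ell p^m}{e}\Big)K=\Big(2+\frac2{\ell-2}+o(1)\Big)K\qquad(m\to\infty).$$
Since $p^i\le K$, the time is polynomial in $K$. Also $K\to\infty$ with $m$.

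For square $q\ge16$, take $\ell=\sqrt q$ and $k=K$.

For arbitrary $q\ge4$, take $\ell=q$ and $k=2K$. Each product in $\mathbb F_{q^2}$ costs three products over $\mathbb F_q$, by Karatsuba's identity. So we get a formula over $\mathbb F_q$ of length $3n\le(3+\frac3{q-2}+o(1))k$.

In both cases Proposition 5 finishes the proof. ∎

## 6. Proof of Theorem 3

The next lemma is essentially a special case of the subspace designs of [14], which use the Alon–Edmonds–Luby construction [3]. We include a proof.

**Lemma 11.** *Fix $q$, $r$ and $0<\eta<1/(4r)$. For every sufficiently large fixed $m$ and all large $k$, there is an explicit $r$-separating family of $n$ maps $\mathbb F_q^k\to\mathbb F_q^m$ with*
$$nm\le\frac{k}{(1-\eta)(1/r-3\eta)}+m .$$

*Proof.* The construction has three ingredients.

*Outer code.* There is $\delta=\delta(q,\eta)>0$ such that, for all large $n$, one can construct in polynomial time a linear code over $\mathbb F_q$ of length $n$, dimension at least $(1-\eta)n$ and distance greater than $\delta n$. Standard concatenated Reed–Solomon codes suffice.

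*Graph.* Fix an even $\Delta$ with $4q^{r^2}/(\eta^2\Delta)\le\delta$. By [2], for all large $n$ there is an explicit $\Delta$-regular graph on $n$ vertices whose nontrivial eigenvalues have modulus at most $2\sqrt\Delta$. Take its bipartite double cover.

For a set $X$ of right vertices, let $Y$ be the set of left vertices with fewer than $(|X|/n-\eta)\Delta$ neighbours in $X$. The expander mixing lemma gives $\eta\Delta|Y|\le2\sqrt{\Delta|X||Y|}$. Therefore
$$|Y|\le\delta n/q^{r^2}. \tag{5}$$

*Inner maps.* Put $b=\lfloor m/\Delta\rfloor$ and $a=\lfloor(1/r-2\eta)\Delta b\rfloor$. For large $m$ we have $a\ge(1/r-3\eta)m$. We need linear maps $\phi_1,\dots,\phi_\Delta:\mathbb F_q^a\to\mathbb F_q^b$ with the following property.

$(**)$ On each subspace of dimension $j\in\{1,\dots,r\}$, fewer than $(1/r-\eta)j\Delta$ of the maps fail to be injective.

A random map fails on a given subspace with probability at most $q^{r-b}$. So independent random maps violate $(**)$ with probability at most
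$$\sum_{j=1}^r q^{aj}\,2^\Delta\,q^{-(b-r)(1/r-\eta)j\Delta}\le\sum_{j=1}^r2^\Delta q^{j\Delta(1-\eta b)},$$
which is less than 1 for large $m$. Suitable maps are found by a search that does not depend on $k$.

*Construction.* Let $n=\lceil k/((1-\eta)a)\rceil$, which satisfies the stated bound. Using $a$ copies of the outer code, embed $\mathbb F_q^k$ linearly in $(\mathbb F_q^a)^n$. Write this map as $z\mapsto(z_u)_u$, indexed by left vertices. Every nonzero $z$ has more than $\delta n$ nonzero blocks $z_u$.

Label the $i$-th edge at $u$ by $\phi_i(z_u)$. For a right vertex $v$, let $\pi_v(z)\in\mathbb F_q^{\Delta b}\subseteq\mathbb F_q^m$ be the list of labels on the edges at $v$.

*Separation.* Suppose $\dim W=r$ and, for every $v$, there is a nonzero $w_v\in W\cap\ker\pi_v$. For $Z\le W$, let $\nu(Z)$ be the fraction of right vertices $v$ with $w_v\in Z$. Since $\nu(W)=1$, there is a minimal nonzero $W_0\le W$ with $\nu(W_0)\ge(\dim W_0)/r$.

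For each proper subspace $Z<W_0$, put $j_Z=\dim(W_0/Z)$ and $X_Z=\{v:w_v\in W_0\setminus Z\}$. By minimality, $|X_Z|\ge j_Zn/r$. There are at most $q^{r^2}$ such $Z$. So by (5), all but at most $\delta n$ left vertices have at least $(j_Z/r-\eta)\Delta$ neighbours in $X_Z$ for every $Z$.

By the distance of the outer code, one of these vertices $u$ is such that $z\mapsto z_u$ is not identically zero on $W_0$. Let $Z<W_0$ be the kernel of this map on $W_0$. The image has dimension $j_Z$. For each edge from $u$ to some $v\in X_Z$, the corresponding $\phi_i$ kills the nonzero vector $(w_v)_u$ of this image. There are at least $(j_Z/r-\eta)\Delta\ge(1/r-\eta)j_Z\Delta$ such edges, contradicting $(**)$. ∎

To prove Theorem 3, choose $m$ large enough for Lemma 11 and such that $B_q(m,s)\le(\beta+\eta)m$. Find a smallest strong $s$-blocking set in $\mathrm{PG}(m-1,q)$ by exhaustive search, which does not depend on $k$. Lemmas 4 and 11 give a strong $s$-blocking set in $\mathrm{PG}(k-1,q)$ of size at most
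$$(\beta+\eta)nm\le\frac{(\beta+\eta)k}{(1-\eta)(1/r-3\eta)}+O(1).$$
Since $\beta\ge1$, this is at most $(r+\varepsilon)\beta k$ when $\eta$ is small and $k$ is large. ∎
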